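# ABSOLUTE CONTINUITY OF MARKOV PROCESSES WITHOUT SYMMETRY

Claude

*Autonomous unpublished manuscript*

Chen, Fitzsimmons, Takeda, Ying and Zhang related the Dirichlet spaces of two symmetric Markov processes, one locally absolutely continuous with respect to the other. We remove the symmetry hypothesis from both processes, find a core, and give a necessary and sufficient condition for local absolute continuity. As an application, Nelson's time-reversal formula is proved without a finite entropy assumption.

**1. Introduction and preliminaries.** Let $X$ and $Y$ be Markov processes with excessive measures $m$ and $\nu$, and suppose that the law of $Y$ is locally absolutely continuous with respect to that of $X$. If both processes are symmetric, then $\nu=\rho^2m$ with $\log\rho$ locally in the Dirichlet space of $X$. This is due to Fitzsimmons [9] for diffusions and to Chen, Fitzsimmons, Takeda, Ying and Zhang ([7], Theorem 4.1) in general. For a strictly positive density process, Theorem 4.4 of [7] computes the Dirichlet form of $Y$ on a class of functions; the description of a core is left open there. These arguments use the invariance of both laws under time reversal. Our purpose is to dispense with it.

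We first describe the results informally. Put
$$\mathcal E^t(f,g):=t^{-1}(f-P_tf,g)_m,\qquad \mathcal F:=\Big\{f\in L^2(m):\sup_{t>0}\mathcal E^t(f,f)<\infty\Big\},\tag{1.1}$$
where $(P_t)$ is the semigroup of $X$, and define $\mathcal E^{Y,t}$ and $\mathcal F^Y$ likewise from $Y$ and $\nu$. These definitions make sense for any process, and give the usual Dirichlet space whenever there is one.

For arbitrary $X$ and $Y$, Theorem 2.1 shows that $\log\rho$ is locally in $\mathcal F$, that $\mathcal F$ and $\mathcal F^Y$ have the same bounded localized elements, and that these approximate the elements of $\mathcal F^Y$. Theorem 3.1 characterizes local absolute continuity in terms of the transition functions at small times. When $X$ has a Dirichlet form, symmetric or not, Theorem 4.1 computes the bilinear form of $Y$ and recovers $Y$ from it. No sector condition is imposed on $Y$, and the density process may vanish. In Section 5 we drop time homogeneity too.

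EXAMPLE 1.1. Let $X$ be Brownian motion, and let $Y$ have generator $\frac12\Delta+b\cdot\nabla$ and invariant measure $\nu=\rho^2dx$. Formally,
$$\mathcal E^Y(f,g)=\tfrac12\int\nabla f\cdot\nabla g\,d\nu-\int g\,(b-\nabla\log\rho)\cdot\nabla f\,d\nu .$$
Symmetry means that $b=\nabla\log\rho$, so that the regularity of $\rho$ can be read off from the drift. In general $\rho$ is only a solution of the adjoint equation, and $\mathcal E^Y$ need not be sectorial.

The closest nonsymmetric results known to us assume integrability or special structure. In Example 1.1, Bogachev and Röckner [3] prove that $\rho\in H^1$ if $\nu$ is finite and $b\in L^2(\nu)$. Föllmer [12] and Cattiaux, Conforti, Gentil and Léonard [4] obtain Sobolev regularity of the marginals, and the time-reversal formula, under finite entropy. Lower-order perturbations of symmetric processes are studied in [6] under Hardy and Kato class conditions, drift transformations of symmetric diffusions in [11], and transformations of gradient type of nonsymmetric diffusions in [5]. The general theory of absolute continuity of Markov processes goes back to [8] and [17].

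Our main tool is the semigroup defined by the square root of the density process. This is Kakutani's device, used by Newman [19] for processes with independent increments. The key observation here is that if $u$ and $\hat u$ are a potential and a copotential of this semigroup, then $u^2$, $\hat u^2$ and $\rho u\hat u$ all lie in $\mathcal F$.

We now fix the setting. Let $E$ be a Borel subset of a compact metric space, and let $E_\Delta:=E\cup\{\Delta\}$ with $\Delta$ isolated. Let $\Omega$ be the space of right-continuous paths absorbed at $\Delta$, with coordinates $X_t$, shifts $\theta_t$, lifetime $\zeta$ and natural filtration $(\mathcal M_t)$. Let $X=(\mathbb P_x)$ be a Borel right process and $m$ a $\sigma$-finite measure with $mP_t\le m$. Then $(P_t)$ is a strongly continuous contraction semigroup on $L^2(m)$. Hence, for every Borel function $f$,
$$f(X_r)\to f(X_s)\quad\text{as }r\downarrow s,\text{ in measure on sets of finite }\mathbb P_m\text{-measure}.\tag{1.2}$$

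The process $Y$ is a measure $\mathbb Q_\nu$ on $\Omega$ under which $X_0$ has a $\sigma$-finite law $\nu$ on $E$. Write $\mathbb Q_x[H]$ for the conditional expectation given $X_0=x$, and $Q_tf(x):=\mathbb Q_x[f(X_t)]$. We assume only that $\nu Q_t\le\nu$ and that $\mathbb Q_\nu[H\circ\theta_t\mid\mathcal M_t]=\mathbb Q_{X_t}[H]$ on $\{t<\zeta\}$. The notation $\mathbb Q_\nu\ll_{\rm loc}\mathbb P_m$ means absolute continuity on $\mathcal M_t\cap\{t<\zeta\}$ for every $t>0$.

If $\hat Q_t$ is the adjoint of $Q_t$ with respect to $\nu$, then
$$2t\,\mathcal E^{Y,t}(f,f)=\mathbb Q_\nu[(f(X_t)-f(X_0))^2;t<\zeta]+\int f^2(2-Q_t1-\hat Q_t1)\,d\nu,\tag{1.3}$$
and likewise for $X$. Thus $b\mathcal F$ and $b\mathcal F^Y$ are algebras, with the usual bound for the energy of a product, and they are stable under Lipschitz maps vanishing at $0$. We call $X$ *sectorial* if $(P_t)$ is the semigroup of a Dirichlet form $\mathcal E$ in the sense of [18]. In that case $\mathcal F$ is the domain of $\mathcal E$ and $\mathcal E^t\to\mathcal E$ on $\mathcal F\times\mathcal F$; see [1].

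Let $\mathbf P$ be the Kuznetsov measure of $(X,m)$ [15]. It is a stationary $\sigma$-finite measure on paths $(X_t)_{t\in\mathbb R}$ that lie in $E$ on an open interval and equal $\Delta$ elsewhere. On $\{X_s\in E\}$, the path after time $s$ has law $\mathbb P_m$ and is conditionally independent of the past given $X_s$. With $\|\cdot\|$ denoting the norm of $L^2(\mathbf P)$,
$$2t\,\mathcal E^t(f,f)=\|f(X_t)-f(X_0)\|^2.\tag{1.4}$$

**Notation and conventions.** Functions on $E$ vanish at $\Delta$, the prefix $b$ means "bounded," and $\bar f(x,y):=f(y)-f(x)$. We abbreviate $\mathcal E^t(f,f)$ to $\mathcal E^t(f)$. Constants $C$ and $C_n$ never depend on $t$. We fix a function $\xi\in L^1(m+\nu)$ with $0<\xi\le1$.

**2. Absolute continuity and Dirichlet spaces.** The following is our main result.

THEOREM 2.1. *Suppose that $\mathbb Q_\nu\ll_{\rm loc}\mathbb P_m$. Then $\nu=\rho^2m$ for some $\rho\ge0$, and there is a nonnegative $\psi\in b\mathcal F$ such that the sets $G_n:=\{\psi>1/n\}$ have the following properties.*

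(a) *$\{\psi>0\}=\{\rho>0\}$ $m$-a.e., and $\{G_n\}$ is a $Y$-nest. That is, for each $t>0$ there is an integer-valued random variable $N$ such that, for each $s\le t$, $X_s\in G_N$ $\mathbb Q_\nu$-a.e. on $\{t<\zeta\}$.*

(b) *On each $G_n$, $\log\rho$ agrees $m$-a.e. with an element of $b\mathcal F$.*

(c) *If $f$ is bounded and vanishes a.e. off $G_n$, then*
$$\mathcal E^{Y,t}(f)\le C_n(\mathcal E^t(f)+\|f\|_\infty^2),\qquad \mathcal E^t(f)\le C_n(\mathcal E^{Y,t}(f)+\|f\|_\infty^2).$$
*Hence the space $\mathcal C$ of elements of $b\mathcal F$ vanishing a.e. off some $G_n$ is unchanged if $\mathcal F$ is replaced by $\mathcal F^Y$.*

(d) *Every $f\in\mathcal F^Y$ with $0\le f\le1$ is the $L^2(\nu)$-limit of functions $f_k\in\mathcal C$ with $0\le f_k\le1$ and*
$$\limsup_{k\to\infty}\limsup_{t\downarrow0}\mathcal E^{Y,t}(f_k)\le\limsup_{t\downarrow0}\mathcal E^{Y,t}(f).$$
*If $Y$ is sectorial, in particular if it is symmetric, then $\mathcal C$ is dense in $\mathcal F^Y$ for the form norm.*

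We begin with some preparations. Since $\zeta>0$, we have $\nu\ll m$, which defines $\rho$. Let $D_t$ be the density of $\mathbb Q_\nu$ on $\mathcal M_t\cap\{t<\zeta\}$, with $D_t:=0$ for $t\ge\zeta$. It vanishes a.e. where $\rho(X_0)\rho(X_t)=0$. Put $Z_t:=D_t/\rho(X_0)^2$, with $0/0:=0$. For nonnegative $F\in\mathcal M_s$ and $H\in\mathcal M_t$, the two Markov properties give
$$\mathbb Q_\nu[F\cdot H\circ\theta_s;s+t<\zeta]=\mathbb E_m[D_sF\cdot(Z_tH)\circ\theta_s].$$
Thus $Z_{s+t}=Z_s\cdot Z_t\circ\theta_s$ a.e. The process $Z$ is a supermartingale with right-continuous mean, and we take a right-continuous modification.

Under $\mathbf P$, let $W_{s,t}:=D_{t-s}^{1/2}\circ\theta_s$ on $\{X_s\in E\}$, and $W_{s,t}:=0$ elsewhere. Define
$$R_{s,t}:=W_{s,t}/\rho(X_s),\qquad\hat R_{s,t}:=W_{s,t}/\rho(X_t).$$
Then $R_{r,t}=R_{r,s}R_{s,t}$ and $\hat R_{r,t}=\hat R_{r,s}\hat R_{s,t}$ a.e. for $r<s<t$. Therefore
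$$S_tf(x):=\mathbf E[R_{0,t}f(X_t)\mid X_0=x],\qquad \hat S_tf(x):=\mathbf E[\hat R_{0,t}f(X_0)\mid X_t=x]$$
are measurable semigroups, in duality with respect to $\rho m$. Replacing $R_{0,t}$ by $1$ or by $R_{0,t}^2$ gives $P_t$ or $Q_t$, where $Q_tf:=0$ on $\{\rho=0\}$. The same holds for the duals.

By the Cauchy–Schwarz inequality, $(S_tf)^2\le P_t(f^2)\wedge Q_t(f^2)$, and dually. So $S_t$ and $\hat S_t$ are contractions of $L^\infty$, $L^2(m)$, $L^2(\nu)$ and $L^1(\rho m)$. Set
$$u:=\int_0^\infty se^{-s}S_s\xi\,ds,\qquad v:=\int_0^\infty e^{-s}S_s\xi\,ds,$$
and define $\hat u$ and $\hat v$ dually. These functions take values in $[0,1]$ and vanish on $\{\rho=0\}$. They are strictly positive $\nu$-a.e., because (1.2) shows that $\nu(B)>0$ implies $\mathbb Q_\nu(X_0\in B,X_s\in B)>0$ for small $s$. Moreover,
$$0\le u-e^{-t}S_tu=\int_0^\infty(s\wedge t)e^{-s}S_s\xi\,ds\le tv.\tag{2.1}$$

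LEMMA 2.2. *Write $R:=R_{0,t}$ and $W:=W_{0,t}$. Then*
$$\mathbf E[(u(X_t)-Ru(X_0))^2\mid X_0=\cdot\,]+u^2(1-Q_t1)\le P_t(u^2)-u^2+2tuv,\tag{2.2}$$
$$\|u(X_t)-Ru(X_0)\|^2+\|Wu(X_t)-(\rho u)(X_0)\|^2+\int u^2(1-Q_t1)\,dm\le Ct.\tag{2.3}$$
*The dual inequalities, obtained by adding hats and exchanging $X_0$ and $X_t$ (with $W$ unchanged), also hold. The functions $u^2$, $\hat u^2$ and $w:=\rho u\hat u$ belong to $\mathcal F$.*

PROOF. The left side of (2.2) equals $P_t(u^2)-2uS_tu+u^2$, and $S_tu\ge u-tv$ by (2.1). This proves (2.2). Integrating it against $m$ bounds the first and third terms of (2.3). The second term equals
$$\int\big(Q_t(u^2)-2uS_tu+u^2\big)\,d\nu\le2t(u,v)_\nu.$$
The dual computations are identical.

By (2.2), $u^2-P_t(u^2)\le2tuv$, so $\mathcal E^t(u^2)\le2(u,v)_m$. Thus $u^2\in\mathcal F$, and dually $\hat u^2\in\mathcal F$. Finally, $w\in L^2(m)$ and
$$\begin{aligned}w(X_t)-w(X_0)={}&u(X_t)\big[(\rho\hat u)(X_t)-W\hat u(X_0)\big]\\&+\hat u(X_0)\big[Wu(X_t)-(\rho u)(X_0)\big].\end{aligned}$$
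Hence $w\in\mathcal F$ by (2.3), its dual and (1.4). □

PROOF OF THEOREM 2.1(a)–(c). Define
$$\psi:=u^2\hat u^2\frac{w}{1+w^2}\in b\mathcal F .$$
On $G_n$ we have $u^2\hat u^2>1/n$ and $1/n<w<n$. Since $\log\rho=\log w-\frac12\log(u^2\hat u^2)$, part (b) follows on replacing $\log$ by a bounded Lipschitz function that vanishes at $0$ and agrees with $\log$ on $[1/n,n]$.

To prove (a), fix $t$. Given $X_0$, the processes $R_{0,s}^2$ and $e^{-s}R_{0,s}u(X_s)$ are nonnegative supermartingales in $s\in[0,t]$. Given $X_t$, so are $\hat R_{s,t}^2$ and $e^{s-t}\hat R_{s,t}\hat u(X_s)$ as $s$ decreases from $t$ to $0$. On $\{W_{0,t}>0\}$ all four have strictly positive terminal values. On that event they are therefore a.e. bounded, and bounded away from zero, along a countable dense subset of $[0,t]$ containing $t$. Since
$$\rho(X_s)=\rho(X_0)\rho(X_t)R_{0,s}\hat R_{s,t}/W_{0,t},$$
the same is true of $u(X_s)$, $\hat u(X_s)$ and $\rho(X_s)$, hence of $\psi(X_s)$. By (1.2), the lower bound holds a.e. at each fixed $s\le t$. This proves (a).

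For (c), note that $u$, $\hat u$, $\rho$ and $1/\rho$ are bounded below on $G_n$, and that
$$(R-1)(u(X_0)+u(X_t))=[Ru(X_t)-u(X_0)]-[u(X_t)-Ru(X_0)].$$
So (2.3) gives
$$\mathbf E[(R-1)^2;X_0\in G_n]+\int_{G_n}(1-Q_t1)\,dm\le C_nt,\tag{2.4}$$
together with the dual estimate. On $A:=\{X_0\in G_n\}\cup\{X_t\in G_n\}$, let $\tilde\rho$ equal $\rho(X_0)$ if $X_0\in G_n$, and $\rho(X_t)$ otherwise. Then $\tilde\rho$ is bounded above and below, and $\mathbf E[(W-\tilde\rho)^2;A]\le C_nt$. For $f$ as in (c), the increment $f(X_t)-f(X_0)$ vanishes off $A$. The first term on the right of (1.3) is $\|W(f(X_t)-f(X_0))\|^2$, and the second lies between $0$ and $C_nt\|f\|_\infty^2$. Comparison with (1.4) proves (c). □

By (1.2) and absolute continuity, $(Q_t)$ is weakly, hence strongly, continuous on $L^2(\nu)$. Let $(U_\alpha)$ be its resolvent.

LEMMA 2.3. *Let $\alpha>0$ and $f\in L^2(\nu)$ with $0\le f\le1$. There are $F_n\in\mathcal C$ with $0\le F_n\uparrow U_\alpha f$, and functions $\eta_n^t\ge0$, such that for $g\in L^2(\nu)$ and $j\ge1$,*
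$$\mathcal E^{Y,t}(F_n,g)=(f-\alpha F_n,g)_\nu-(\eta_n^t,g)_\nu+o(1)\quad\text{as }t\downarrow0,\tag{2.5}$$
$$\lim_{n\to\infty}\limsup_{t\downarrow0}\int_{G_j}\eta_n^t\,d\nu=0.\tag{2.6}$$

PROOF. Let $\sigma_n:=\inf\{t:\int_0^t1_{E\setminus G_n}(X_s)\,ds>0\}$, and put
$$F_n(x):=\mathbb Q_x\Big[\int_0^{\sigma_n}e^{-\alpha s}f(X_s)\,ds\Big],\qquad e_n:=U_\alpha f-F_n.$$
By (1.2), $F_n=0$ a.e. off $G_n$. By (a) and Fubini's theorem, $\sup_n\sigma_n\ge\zeta$, so $e_n\downarrow0$. Since $t+\sigma_n\circ\theta_t\ge\sigma_n$, the function $\eta_n^t:=t^{-1}(e_n-e^{-\alpha t}Q_te_n)$ is nonnegative. The identity
$$F_n-e^{-\alpha t}Q_tF_n=\int_0^te^{-\alpha s}Q_sf\,ds-t\eta_n^t$$
gives (2.5). Taking $g=F_n$ shows that $F_n\in\mathcal F^Y$, so $F_n\in\mathcal C$ by (c).

The function $q:=\int_0^\infty se^{-s}\hat Q_s\xi\,ds$ lies in the domain of the $L^2(\nu)$-generator $\hat L^Y$ of $(\hat Q_t)$. By the Cauchy–Schwarz inequality, $q\ge\hat u^2>1/j$ on $G_j$. Thus
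$$\limsup_{t\downarrow0}\int_{G_j}\eta_n^t\,d\nu\le j\,(e_n,(\alpha-\hat L^Y)q)_\nu,$$
which tends to $0$ as $n\to\infty$. □

PROOF OF THEOREM 2.1(d). By (2.5),
$$\limsup_{t\downarrow0}\mathcal E^{Y,t}(\alpha F_n)\le\alpha(f-\alpha F_n,\alpha F_n)_\nu.$$
As $n\to\infty$, the right side tends to
$$\alpha(f-\alpha U_\alpha f,\alpha U_\alpha f)_\nu\le\alpha(f-\alpha U_\alpha f,f)_\nu=\int_0^\infty\alpha^2se^{-\alpha s}\mathcal E^{Y,s}(f)\,ds .$$
Take $\alpha=k$ and $f_k:=kF_{n(k)}$, with $n(k)$ sufficiently large. If $Y$ is sectorial, then $f_k\to f$ weakly in $\mathcal F^Y$, and the energy bound makes the convergence strong. Such functions $f$ span a dense subspace of $\mathcal F^Y$. □

**3. A criterion for absolute continuity.** Regard $P_t(x,\cdot)$ and $Q_t(x,\cdot)$ as probability measures on $E_\Delta$, and put
$$d_t(x):=\int_{E_\Delta}\Big(\sqrt{Q_t(x,dy)}-\sqrt{P_t(x,dy)}\Big)^2,\qquad d_{t,K}(x):=\big(Q_t(x,\cdot)-KP_t(x,\cdot)\big)^+(E).$$

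THEOREM 3.1. *We have $\mathbb Q_\nu\ll_{\rm loc}\mathbb P_m$ if and only if $\nu\ll m$ and there is an increasing $Y$-nest $\{G_n\}$ of Borel sets such that, for every $n$,*
$$\limsup_{t\downarrow0}\frac1t\int_{G_n}d_t\,d\nu<\infty,\qquad\lim_{K\to\infty}\limsup_{t\downarrow0}\frac1t\int_{G_n}d_{t,K}\,d\nu=0.\tag{3.1}$$

Sufficiency adapts the Hellinger-process criterion for contiguity ([16], Chapter V). Necessity requires a further estimate.

LEMMA 3.2. *In the setting of Section 2,*
$$\lim_{K\to\infty}\limsup_{t\downarrow0}\frac1t\,\mathbb E_m[Z_t;Z_t>K,\ X_0\in G_n]=0.$$

PROOF. Let $t\le1$ and $K\ge4n$, and put
$$\phi(x):=1_{G_n}(x)\mathbb E_x[Z_t;Z_t>K],\qquad\Sigma:=\sum_{j\ge0}e^{-jt}\phi(X_{jt}).$$
On $\{X_0\in G_n,Z_t>K\}$ we have $Ru(X_0)>2$, whence $Z_t\le4n(u(X_t)-Ru(X_0))^2$. By (2.2), $\phi\le4n(P_t(u^2)-u^2+2t)$. Summation by parts gives $\mathbb E_x\Sigma\le20n$ a.e., and the Markov property then gives $\mathbb E_x\Sigma^4\le4!\,(20n)^4$.

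Let $\lambda$ be the finite measure $\hat v\rho\,m$. The dual of (2.1) yields $\hat u\le t\sum_je^{-jt}\hat S_{jt}\hat v$, so
$$\frac1t\int\phi\,\hat u\rho\,dm\le\mathbb E_\lambda\sum_{j\ge0}e^{-jt}Z_{jt}^{1/2}\phi(X_{jt}).\tag{3.2}$$
As $\hat u\rho$ is bounded below on $G_n$, it suffices to estimate the right side. Fix $L>1$, let $K>L^2$, and let $\tau_t$ be the first multiple of $t$ at which $Z>L$.

The terms with $Z_{jt}\le1/L$ contribute at most $C_nL^{-1/2}$. For $Z^*:=\sup_sZ_s$ we have $\mathbb P_\lambda(Z^*>z)\le C/z$. By Hölder's inequality, the terms with $jt\ge\tau_t$ therefore contribute at most
$$\mathbb E_\lambda[(Z^*)^{1/2}\Sigma;Z^*>L]\le C_nL^{-1/4}.$$
In each remaining term $Z_{jt}^{1/2}\le L^{1/2}Z_{jt}$, and the event $Z_{(j+1)t}>KZ_{jt}$ forces $\tau_t=(j+1)t$ and $Z_{\tau_t}>K/L$. By multiplicativity, these terms contribute at most
$$L^{1/2}\,\mathbb Q_\lambda(\tau_t<\zeta,\ Z_{\tau_t}>K/L).$$
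As $t\downarrow0$, $\tau_t$ converges from the right to $\tau:=\inf\{s:Z_s>L\}$. So the upper limit of the last expression is at most $L^{1/2}\mathbb Q_\lambda(\tau<\zeta,Z_\tau\ge K/L)$. Let $K\to\infty$ and then $L\to\infty$. □

PROOF OF THEOREM 3.1. Suppose that $\mathbb Q_\nu\ll_{\rm loc}\mathbb P_m$. Let $\pi_t(dx,dy):=t^{-1}m(dx)P_t(x,dy)$ on $E\times E_\Delta$, and define $z_t$ by $z_t(X_0,X_t):=\mathbb E_m[Z_t\mid X_0,X_t]$. Then $Q_t(x,dy)=z_t(x,y)P_t(x,dy)$ on $E$, and $z_t(x,\Delta)=0$. By Jensen's inequality, (2.4) and Lemma 3.2,
$$\int_{G_n\times E_\Delta}(\sqrt{z_t}-1)^2d\pi_t\le C_n,\qquad\lim_{K\to\infty}\limsup_{t\downarrow0}\int_{G_n\times E_\Delta}(z_t-K)^+d\pi_t=0.\tag{3.3}$$
Together with the bound on $1-Q_t1$ in (2.4), this gives (3.1).

Conversely, assume $\nu\ll m$ and (3.1). Fix $T,\varepsilon>0$, let $\lambda:=\xi\nu$, and let $t=T2^{-k}$ with $k$ large. Choose $n$, independently of $k$, so that
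$$\mathbb Q_\lambda(T<\zeta,\ X_{jt}\notin G_n\text{ for some }j\le2^k)<\varepsilon.$$
Let $\ell(x,\cdot)$ be the density of the absolutely continuous part of $P_t(x,\cdot)$ with respect to $Q_t(x,\cdot)$. For $1\le j\le2^k$, put $\ell_j:=\ell(X_{(j-1)t},X_{jt})$ and $r_j:=1_{G_n}(X_{(j-1)t})(\sqrt{\ell_j}-1)$. We have
$$\int(\sqrt\ell-1)\,dQ_t(x,\cdot)=-\tfrac12d_t(x),\qquad\int(\sqrt\ell-1)^2\,dQ_t(x,\cdot)\le d_t(x).$$
Since $\lambda Q_s\le\nu$, the first condition in (3.1) bounds $\sum r_j^2$ in $L^1(\mathbb Q_\lambda)$, uniformly for large $k$. By Doob's decomposition it also bounds $\sum r_j$.

Next, $Q_t(x,\{y\in E:\ell(x,y)<1/(2K)\})\le2d_{t,K}(x)$. By the second condition we can therefore choose $K$ so that, on $\{T<\zeta\}$ and outside a set of $\mathbb Q_\lambda$-measure $2\varepsilon$, all $X_{jt}$ lie in $G_n$ and all $\ell_j\ge1/(2K)$. There
$$\log\prod_j\ell_j\ge2\sum_jr_j-C_K\sum_jr_j^2.$$
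Hence there is $\delta>0$ such that $\mathbb Q_\lambda(\prod\ell_j<\delta,\ T<\zeta)\le3\varepsilon$ for all large $k$. Consequently,
$$\mathbb Q_\lambda(A)\le\delta^{-1}\mathbb P_\lambda(A)+3\varepsilon$$
for every $A\subset\{T<\zeta\}$ determined by finitely many dyadic multiples of $T$ in $[0,T]$. The monotone class theorem extends this to $\mathcal M_T\cap\{T<\zeta\}$. As $\varepsilon$ is arbitrary, $\mathbb Q_\nu\ll_{\rm loc}\mathbb P_m$. □

**4. The bilinear form of the transformed process.** In this section $X$ is sectorial and $\mathbb Q_\nu\ll_{\rm loc}\mathbb P_m$. The form $(\mathcal E,\mathcal F)$ is quasi-regular [10], and elements of $\mathcal F$ are taken quasi-continuous. Thus $G_n$ and $G:=\{\psi>0\}$ are quasi-open, and by Theorem 2.1(a) the process $Y$ does not leave $G$ before $\zeta$.

Let $\mathcal C_n$ consist of the elements of $b\mathcal F$ vanishing q.e. off $G_n$. Then $\mathcal C=\bigcup_n\mathcal C_n$ and $\rho^2\mathcal C_n=\mathcal C_n$. Choose Lipschitz functions of $\psi$, denoted $\chi_n\in\mathcal C_{n+1}$, with $1_{G_n}\le\chi_n\le1$.

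We use the following standard facts [14, 18, 20]. The continuous martingale additive functionals (MAFs) of finite energy form a Hilbert space with inner product $\mu_{\langle M,M'\rangle}(E)$, the total mass of the Revuz measure of the bracket. Let $M^{f,c}$ be the continuous part of the martingale $M^f$ in Fukushima's decomposition of $f$, and let $\mu^c_{\langle f\rangle}:=\mu_{\langle M^{f,c}\rangle}$. The map $f\mapsto M^{f,c}$ obeys the product and chain rules. If $(N,H)$ is a Lévy system and $\Pi(dx,dy):=\mu_H(dx)N(x,dy)$ on $E\times E_\Delta$, then neither marginal of $\Pi$ charges an exceptional subset of $E$, and
$$2\mathcal E(f,fg)-\mathcal E(f^2,g)=\int g\,d\mu^c_{\langle f\rangle}+\int g(x)\bar f^2\,d\Pi,\qquad f,g\in b\mathcal F.\tag{4.1}$$
Finally, a positive linear functional on $\mathcal C_n$ that is bounded for the form norm is integration against a unique measure on $G_n$ charging no exceptional set. We write $J:=\frac12\Pi$.

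THEOREM 4.1. *The limit $\mathcal E^Y(f,g):=\lim_{t\downarrow0}\mathcal E^{Y,t}(f,g)$ exists for all $f,g\in\mathcal C$. There are*

- *continuous MAFs $M^{(n)}$ of finite energy with $1_{G_n}\bullet M^{(n+1)}=M^{(n)}$, jointly denoted $M$;*
- *a function $\varphi\ge-1$ on $G\times E_\Delta$, equal to $-1$ off $G\times G$, whose restriction to each $G_n\times E_\Delta$ lies in $L^1(\Pi)+L^2(\Pi)$;*
- *measures $\kappa^Y$ and $\hat\kappa^Y$ on $G$, finite on each $G_n$ and charging no exceptional set,*

*such that, with $\gamma(x,y):=\rho(x)^2(1+\varphi(x,y))$,*
$$\mathcal E^Y(f,g)=\mathcal E(f,\rho^2g)-\int\rho^2g\,d\mu_{\langle M^{f,c},M\rangle}-\int(\rho^2g)(x)\,\bar f\varphi\,d\Pi+\int fg\,d\kappa^Y,\tag{4.2}$$
$$\mathcal E^Y(f,f)=\tfrac12\int_G\rho^2\,d\mu^c_{\langle f\rangle}+\int_{G\times G}\bar f^2\gamma\,dJ+\tfrac12\int f^2\,d(\kappa^Y+\hat\kappa^Y).\tag{4.3}$$
*This form determines $Y$: for $\alpha>0$ and $f\in L^2(\nu)$ with $0\le f\le1$,*
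$$U_\alpha f=\operatorname{ess\,sup}\{F\in\mathcal C:\mathcal E^Y(F,g)+\alpha(F,g)_\nu\le(f,g)_\nu\text{ for all }0\le g\in\mathcal C\}.\tag{4.4}$$

When $Y$ is sectorial, Theorem 2.1(d) and (4.3) describe $\mathcal F^Y$ completely. In particular, they supply the core asked for in [7].

Fix an ultrafilter on $]0,1]$ converging to $0$, and write LIM for the limit along it. Let $\mathcal T_n$ be the span of the functions $g(x)\bar f(x,y)$ with $g\in\mathcal C_n$ and $f\in b\mathcal F$. For $\omega=\sum g_i\bar f_i$, put $M^\omega:=\sum g_i\bullet M^{f_i,c}$. Since $\pi_t(g\bar f^2)=2\mathcal E^t(f,fg)-\mathcal E^t(f^2,g)$, polarization of (4.1) gives
$$\lim_{t\downarrow0}\pi_t(\omega\omega')=\mu_{\langle M^\omega,M^{\omega'}\rangle}(E)+\Pi(\omega\omega').\tag{4.5}$$
In particular, $M^\omega$ is well defined. The identity $\bar f_1\bar f_2=\overline{f_1f_2}-f_1(x)\bar f_2-f_2(x)\bar f_1$ shows that $\mathcal T_n$ is an algebra and that $M^{\omega\omega'}=0$.

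LEMMA 4.2. *There are $M$ as in Theorem 4.1 and $\varphi\ge-1$, lying in $L^1(\Pi)+L^2(\Pi)$ on each $G_n\times E_\Delta$, such that*
$$\operatorname{LIM}\pi_t(\omega(z_t-1))=\mu_{\langle M^\omega,M\rangle}(E)+\Pi(\omega\varphi),\qquad\omega\in\textstyle\bigcup_n\mathcal T_n.$$

PROOF. For integers $K\ge2$, let $\Lambda_K(\omega):=\operatorname{LIM}\pi_t(\omega(z_t\wedge K-1))$. Since $|z\wedge K-1|\le(1+\sqrt K)|\sqrt z-1|$, (3.3) shows that $\Lambda_K$ is bounded on $\mathcal T_n$ for the inner product (4.5). By Riesz's theorem,
$$\Lambda_K(\omega)=\mu_{\langle M^\omega,M_K\rangle}(E)+\Pi(\omega\varphi_K),$$
with $(M_K,\varphi_K)$ in the closure $\mathcal H_n$ of $\{(M^\omega,\omega):\omega\in\mathcal T_n\}$. Multiplication by $(k(\psi(x)-1/n))^+\wedge1$ maps $\mathcal T_{n+1}$ into $\mathcal T_n$. Letting $k\to\infty$ gives $1_{G_n}\mathcal H_{n+1}=\mathcal H_n$, so the representatives for different $n$ are consistent.

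By quasi-regularity there is a sequence $\vartheta_i\in\mathcal T_n$, with $|\vartheta_i|\le1$, that separates the points of $G_n\times E_\Delta$ and has no common zero there, outside a $\Pi$-null set. Thus the algebra $\mathbb R+\mathcal T_n$ is dense in $L^2$ of any finite measure on this set that is absolutely continuous with respect to $\Pi$. Test $\Lambda_K$ on $\omega^4\omega'^2$, where $\omega\in\mathcal T_n$ and $\omega'\in\mathbb R+\mathcal T_n$. Using (4.5), we get
$$\Pi\big(\omega^4\omega'^2(1+\varphi_K)\big)\ge0,\qquad\Pi\big(\omega^4\omega'^2(\varphi_{K+1}-\varphi_K)\big)\ge0.$$
Hence $-1\le\varphi_K\le\varphi_{K+1}$. Put $\varphi:=\lim_K\varphi_K$.

Since $(z-2)^+\le C(\sqrt z-1)^2$, we have, uniformly in $K$,
$$|(\Lambda_K-\Lambda_2)(\omega)|\le C_n\|\omega\|_\infty.\tag{4.6}$$
Apply this to $\omega=1-\prod_{i\le k}(1-\vartheta_i^2)^k$, which has $M^\omega=0$ and increases to $1$ as $k\to\infty$. It follows that $\varphi-\varphi_2$ is $\Pi$-integrable on $G_n\times E_\Delta$.

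Next take $\omega=g(x)\varepsilon\sin(\bar f/\varepsilon)$. The addition formula shows that $\omega\in\mathcal T_n$, and the chain rule gives $M^\omega=g\bullet M^{f,c}$. Letting $\varepsilon\downarrow0$ in (4.6), we find that $M_K-M_2$ is orthogonal to all $g\bullet M^{f,c}$. Put $M:=M_2$ and let $K\to\infty$, using the second assertion of (3.3). □

PROOF OF THEOREM 4.1. For $f,g\in\mathcal C$,
$$\mathcal E^{Y,t}(f,g)=\mathcal E^t(f,\rho^2g)-\pi_t\big((\rho^2g)\bar f(z_t-1)\big)+\frac1t\int fg(1-Q_t1)\,d\nu.$$
For $0\le g\in\mathcal C_n$, (2.2) gives
$$0\le\operatorname{LIM}\frac1t\int g(1-Q_t1)\,d\nu\le C_n\big[2(v,g)_m-\mathcal E(u^2,g)\big].$$
This functional is therefore represented by a measure $\kappa^Y$. By Lemma 4.2, (4.2) holds for $B:=\operatorname{LIM}\mathcal E^{Y,t}$. Since $\Pi(\bar\psi^2)<\infty$, both $\Pi$ and $\gamma\Pi$ are finite on $G_n\times(E_\Delta\setminus G_{n+1})$. We may thus replace $\varphi(x,y)$ by $-1$ for $y\notin G$, adding $\int_{y\notin G}\gamma(x,y)\Pi(dx,dy)$ to $\kappa^Y(dx)$.

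We next show that $B$ does not depend on the ultrafilter. Let $g\in\mathcal C_j$ and $f\in\mathcal C$ with $0\le f\le1$. Take $f_k=kF_{n(k)}$ as in the proof of Theorem 2.1(d). By (2.5) and (2.6), we can choose $n(k)$, independently of the ultrafilter, so that
$$B(f_k,g)-k(f-f_k,g)_\nu\to0.$$
It is then enough to prove that $B(f_k,g)\to B(f,g)$.

For each $i$, the sequence $(\chi_if_k)_k$ is bounded in $\mathcal F$ by Theorem 2.1(c), and converges to $\chi_if$ in $L^2(m)$. Passing to convex combinations of the tails of an arbitrary subsequence, we may assume that it converges in $\mathcal F$ and q.e., for all $i$. Then $B(\chi_{j+1}f_k,g)\to B(\chi_{j+1}f,g)$ by (4.2). If $F$ is $(1-\chi_{j+1})f_k$ or $(1-\chi_{j+1})f$, then $g\bar F=g\bar\chi_j^2\bar F$. So (4.2) and (4.5) give
$$B(F,g)=-\int g(x)F(y)\gamma\,d\Pi,$$
and dominated convergence applies. This proves the existence of $\mathcal E^Y$, and (4.2).

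From (4.1) and (4.2), for $f\in\mathcal C_j$,
$$2\mathcal E^Y(f,f)=\int\chi_j\rho^2\,d\mu^c_{\langle f\rangle}+\int\chi_j(x)\bar f^2\gamma\,d\Pi+\int f^2\,d\kappa^Y+\mathcal E^Y(f^2,\chi_j).\tag{4.7}$$
For $0\le g\in\mathcal C_n$ and $j\ge n$, the quantity
$$\mathcal E^Y(g,\chi_j)=\lim_{t\downarrow0}\frac1t\int g(1-\hat Q_t\chi_j)\,d\nu$$
is nonnegative and decreasing in $j$. Combining the dual of (2.2) with $\hat R_{0,t}^2\hat u(X_t)^2\le2(\hat u(X_0)-\hat R_{0,t}\hat u(X_t))^2+2$ gives, on $G_n$,
$$\hat u^2(1-\hat Q_t\chi_n)\le2\big(\hat P_t(\hat u^2)-\hat u^2+2t\hat v\big)+2(\chi_n-\hat P_t\chi_n).$$
So $g\mapsto\lim_j\mathcal E^Y(g,\chi_j)$ is bounded on $\mathcal C_n$ for the form norm, and is represented by a measure $\hat\kappa^Y$. Letting $j\to\infty$ in (4.7) gives (4.3).

Finally, the functions $F_n$ of Lemma 2.3 belong to the set in (4.4). Let $F$ be any member of that set, and put $g_n:=(F-F_n)^+\le|F|$. Since $Q_t$ is a positive contraction, $\mathcal E^Y(F-F_n,g_n)\ge0$. By (2.5) and (2.6),
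$$\alpha(g_n,g_n)_\nu\le\limsup_{t\downarrow0}(\eta_n^t,|F|)_\nu\to0\qquad(n\to\infty).$$
Thus $F\le U_\alpha f$, which proves (4.4). □

REMARK 4.3. The sector condition on $X$ cannot be omitted from Theorem 4.1. Let $X=Y$ be uniform rotation of the circle and $\xi=1$, so that $\mathcal C=b\mathcal F$. For $f(x)=\sum_kn_k^{-1/2}\cos n_kx$ with $n_k=4^{k^2}$, the quantity $\mathcal E^t(f)$ is bounded. It stays away from zero along $t=1/n_k$, but tends to zero along $t=(n_kn_{k+1})^{-1/2}$.

**5. Time reversal without finite entropy.** Now let $X$ be symmetric and conservative, with $L^2$-generator $L$. Let $\mathbb Q=D\cdot\mathbb P_m$ be a probability measure on $\mathcal M_T$ that is Markov, but not necessarily homogeneous. Write $h_t\,m$ for its marginal at time $t$.

Let $f\in D(L)$ satisfy $\mu_{\langle M^f\rangle}\le Cm$. For $g\in\mathcal F$, put $\Gamma(f,g):=d\mu_{\langle M^{f,c},M^{g,c}\rangle}/dm$; this vanishes a.e. on $\{g=0\}$. Let $D_t^+:=\mathbb E_m[D\mid\mathcal M_t]$. By Girsanov's theorem, $M^{f,c}$ acquires under $\mathbb Q$ the drift
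$$\beta_t^f\,dt:=d\langle M^{f,c},D^+\rangle_t/D_t^+.$$
Let $\hat\beta_t^f$ be the corresponding drift of the time-reversed process, evaluated at time $T-t$.

THEOREM 5.1. (a) *For a.e. $t\in[0,T]$ there is a nonnegative $\psi_t\in b\mathcal F$, with $\{\psi_t>0\}=\{h_t>0\}$ a.e., such that $\log h_t$ agrees a.e. on $\{\psi_t>1/n\}$ with some $\ell_t^n\in b\mathcal F$, for every $n$.*

(b) *Define $\Gamma(f,\log h_t):=\Gamma(f,\ell_t^n)$ on $\{\psi_t>1/n\}$. Then*
$$\beta_t^f+\hat\beta_t^f=\Gamma(f,\log h_t)(X_t),\qquad dt\otimes\mathbb Q\text{-a.e.}$$

For Brownian motion, (b) is Nelson's relation $b_t+\hat b_t=\nabla\log h_t(X_t)$ between the forward and backward drifts. The gradient is understood in the local sense of (a).

PROOF. (a) Let $X'$ be the space-time process on $\mathbb R\times E$, with excessive measure $ds\otimes m$. Let $Y'$ be the image of $1_{]0,T[}(s)\,ds\otimes\mathbb Q$ under the map producing the path $t\mapsto(s+t,X_{s+t})$, killed at time $T-s$. This is a homogeneous Markov process with excessive initial measure $1_{]0,T[}(s)h_s(x)\,ds\,m(dx)$. It is locally absolutely continuous with respect to $X'$. Theorem 2.1 therefore supplies functions $\psi$ and $\ell^n$ in the space $b\mathcal F'$ of $X'$, and it suffices to show that $\mathcal F'\subset L^2(\mathbb R;\mathcal F)$.

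Let $F\in\mathcal F'$. Mollification in time does not increase the energies (1.1) of $X'$, which are convex and translation invariant. For a mollified $F$, the energy equals
$$\int\mathcal E^t(F_s)\,ds-\frac1t\int(F_{s+t}-F_s,P_tF_s)_m\,ds.$$
The second term tends to $\int(\partial_sF_s,F_s)_m\,ds=0$. Fatou's lemma then bounds $\int\mathcal E(F_s,F_s)\,ds$ independently of the mollifier, and weak compactness proves the inclusion.

(b) For $0<a<b<T$ and a process $A$, put
$$C_\delta(A):=\frac1\delta\int_a^b(A_{s+\delta}-A_s)(f(X_{s+\delta})-f(X_s))\,ds.$$
If $A$ is a semimartingale, $C_\delta(A)$ converges in probability, as $\delta\downarrow0$, to the increment of $[A,f(X)]$ over $]a,b]$; see [22]. Since $f(X)$ has no fixed jumps, the same applies in reversed time.

With $D_s^-:=\mathbb E_m[D\mid X_r,\ s\le r\le T]$, the Markov property gives the standard factorization (see [2])
$$\log h_s(X_s)=\log D_s^++\log D_s^--\log D,\qquad\mathbb Q\text{-a.s.}$$
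The first two terms are a forward and a backward $\mathbb Q$-semimartingale. Hence $C_\delta(\log h_\cdot(X_\cdot))$ converges to the increment of a process of finite variation with continuous part $\int(\beta_s^f+\hat\beta_s^f)\,ds$.

We compute this limit a second time, by the method of Föllmer and Protter [13]. Let $A_s=F_s(X_s)$ with $F\in L^2(ds\otimes m)$. By the stochastic Fubini theorem,
$$\frac1\delta\int_a^bA_s(f(X_{s+\delta})-f(X_s))\,ds$$
is the integral of a moving average of $A1_{[a,b]}$ against $dM^f_r+Lf(X_r)\,dr$. The two resulting terms are bounded by $C\|F\|_{L^2}$ in $L^2(\mathbb P_m)$ and $L^1(\mathbb P_m)$, respectively. By reversibility, the same holds with $A_{s+\delta}$ in place of $A_s$. So the maps $F\mapsto C_\delta(A)$ are equicontinuous for convergence in measure.

Finite sums $F_s=\sum\phi_i(s)g_i$, with $\phi_i\in C_c^1$ and $g_i\in D(L)$, are dense in $L^2(\mathbb R;\mathcal F)$. For such $F$, the process $A$ is a semimartingale and $[A,f(X)]$ has continuous part $\int\Gamma(f,F_s)(X_s)\,ds$. By the Kunita–Watanabe inequality, the total variation of this bracket has $\mathbb P_m$-integral at most $C\|F\|_{L^2(\mathbb R;\mathcal F)}$. Taking continuous parts commutes with limits in total variation. Therefore, for every $F\in L^2(\mathbb R;\mathcal F)$, $C_\delta(A)$ converges to the increment of a process of finite variation with continuous part $\int\Gamma(f,F_s)(X_s)\,ds$.

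Take $F=\ell^n$. By Theorem 2.1(a), on any compact subinterval of $]0,T[$ there is $\mathbb Q$-a.s. an $n$ such that $\psi_s(X_s)>1/n$, and so $\log h_s(X_s)=\ell_s^n(X_s)$, for a.e. $s$. The two processes of finite variation then have the same increments inside that interval. Equating their continuous parts proves (b). □

Under finite entropy, Föllmer's regularity theorem [12] does not require the Markov property. We close by showing that no weaker growth condition on $D$ can replace the Markov property in Theorem 5.1.

EXAMPLE 5.2. Let $X$ be Brownian motion on the torus $\mathbb R^3/\mathbb Z^3$, and let $T=1$. Let $\Phi$ be convex and increasing, with $\Phi(0)=0$ and $\Phi(x)=o(x\log x)$ as $x\to\infty$. We construct a stationary reversible $\mathbb Q$, equivalent to $\mathbb P_m$, with $\mathbb E_m\Phi(D)<\infty$, for which (a) fails.

Given $n$, take a large integer $k$ and consider the $k^3$ disjoint balls $B$ of radius $r=n/k^3$ centered at the points of $k^{-1}\mathbb Z^3$. Let $\phi_B$ be the principal Dirichlet eigenfunction of $B$, with maximum $1$ and eigenvalue $\lambda/r^2$. Put
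$$V_n:=\sum_Be^{\lambda/r^2}\phi_B(X_0)\phi_B(X_1)1_{\{X_s\in B\text{ for all }s\le1\}}.$$
The measure $V_n\cdot\mathbb P_m$ is stationary and reversible, with marginal density $\sum_B\phi_B^2$. Also $V_n\le e^{\lambda/r^2}$ and $\mathbb E_mV_n\le Cnr^2$. By convexity, for fixed $n$ and $c$,
$$\mathbb E_m\Phi(cV_n)\le Cnr^2e^{-\lambda/r^2}\Phi(ce^{\lambda/r^2})\to0\qquad(k\to\infty).$$
Choose $k=k(n)$ so that $\mathbb E_m\Phi(2^{n+1}nV_n)\le1$ and $n\mathbb E_mV_n\le2^{-n}$. Let $D$ be $1+\sum_nnV_n$, normalized to have integral $1$. By convexity, $\mathbb E_m\Phi(D)<\infty$.

The marginal density $h$ is strictly positive, and it exceeds a fixed multiple of $n$ on the concentric balls of radius $r/2$ of generation $n$. Any $g\in H^1$ vanishing on these balls satisfies
$$\int g^2\,dm\le\frac C{k^3r}\int|\nabla g|^2dm=\frac Cn\int|\nabla g|^2dm,$$
by the Poincaré inequality for perforated cubes [21]. If $\psi\in H^1$ and $h$ is bounded on $\{\psi>1/j\}$, this applies to $g=(\psi-1/j)^+$ for all large $n$, and forces $g=0$. Thus no function $\psi_t$ as in Theorem 5.1(a) exists.
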